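# Smooth algebraic quantum field theory in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benini, Perin and Schenkel proposed that an algebraic quantum field theory (AQFT) should assign a smooth family of algebras to every smooth family of spacetimes, and carried this out in dimension one. We treat all dimensions m ≥ 2. We characterize the families that admit smooth Green operators. We show that the target proposed in dimension one forces local observables to commute, and we replace it by diffeological algebra bundles. The main theorem classifies the resulting smooth AQFTs: a theory extends smoothly to all families of spacetimes if and only if its relative Cauchy evolution is smooth, and the extension is unique. For locally generated theories it suffices to check Minkowski space. The same method shows that a theory is conformally covariant if and only if its stress-energy tensor is traceless.

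## 1. Introduction

A locally covariant quantum field theory is a functor from spacetimes to algebras [BFV]. This definition imposes no regularity on the dependence on the metric. Benini, Perin and Schenkel [BPS] proposed to replace the functor by a morphism of stacks, from families of spacetimes to families of algebras. One aim was to guarantee a stress-energy tensor. They realized the proposal in dimension one.

For higher dimensions they left two basic questions open. Which families of spacetimes have smoothly parametrized Green operators? This is their Open Problem 6.1, which they single out as the most pressing. And in which framework is even the free field a morphism of stacks? This is their Open Problem 6.2.

**Previous results.** The best results I know in dimension m ≥ 2 concern compactly supported changes of the metric on a fixed manifold.

- Brunetti, Fredenhagen and Verch [BFV] introduced the relative Cauchy evolution. Assuming that it is differentiable, they showed that its derivative is conserved. Fewster and Verch [FV] developed its general properties.
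- Hollands and Wald [HW] used regularity under such variations as a renormalization condition.
- Strohmaier [S1, S2] proved smooth dependence of Green operators on such variations, with precise microlocal information. He also proved smoothness of the Klein–Gordon scattering matrix on a dense subspace of Fock space.

In a general family the metric varies up to infinity, the morphisms vary, and even the topology of the fibres may change. We prove the following results, whose terms are defined in §§2, 4 and 8.

**Theorem A.** *For a family M → U of globally hyperbolic spacetimes, the following are equivalent.*

(a) *The causal relation is closed in M × M.*

(b) *J⁺(K) ∩ J⁻(K′) is compact for all compact K, K′ ⊂ M.*

(c) *Some smooth function on M is a Cauchy temporal function on every fibre.*

*These conditions imply that the smoothly parametrized Cauchy problem is well posed, and they imply:*

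(d) *Every vertical normally hyperbolic operator has retarded and advanced Green operators.*

(e) *Some such operator, on a bundle of positive rank, has a retarded Green operator.*

*If the fibres are connected, all five conditions are equivalent.*

This solves Open Problem 6.1. The next theorem shows that the difficulty anticipated in Open Problem 6.2 is an obstruction for every noncommutative theory. Write 𝕄 for Minkowski space.

**Theorem B.** *Let m ≥ 2. Suppose an Einstein causal theory A extends to a stack morphism with values in the stack of sheaves of C^∞-algebras used in [BPS]. Then any two observables in A(𝕄) localized in bounded regions commute.*

We therefore use diffeological algebra bundles, an option mentioned in [BPS, §3.2]. From §4 on, theories and smooth AQFTs satisfy the time-slice axiom and have compactly localized observables (Definition 4.1).

**Theorem C (main theorem).** *For a theory A, the following are equivalent.*

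(i) *A extends to a smooth AQFT.*

(ii) *The relative Cauchy evolution of A is smooth on every spacetime.*

*If A is locally generated, they are also equivalent to:*

(iii) *The relative Cauchy evolution of A is smooth on Minkowski space.*

*The extension is unique, and morphisms of theories extend uniquely. Thus the category of smooth AQFTs is equivalent to the category of theories satisfying (ii).*

So the regularity needed to define a stress-energy tensor is the whole content of the stack-theoretic axiom.

**Theorem D.** *A smooth AQFT with differentiable algebras has a conserved stress-energy tensor T, acting by derivations. Moreover:*

(i) *The underlying theory extends to a functor on conformal embeddings if and only if T is traceless on every spacetime. The extension is then unique.*

(ii) *If the theory is Einstein causal and T vanishes on every spacetime, then A(𝕄) is commutative.*

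In §9 we show that the Klein–Gordon field is a smooth AQFT with differentiable algebras in every dimension, which settles Open Problem 6.2. We also obtain continuous fields of C\*-algebras. With our target, Einstein causality is a fibrewise condition, so it can be imposed without the stacks of operads of Open Problem 6.3. We do not construct interacting models or treat the homotopical gauge theories of Open Problem 6.4.

**Conventions.** Fix m ≥ 2 and the signature (+, −, …, −). A *spacetime* is an oriented, time-oriented, globally hyperbolic Lorentzian m-manifold, possibly disconnected or empty. A *region* is a causally convex open set. The morphisms of the category **Loc** of spacetimes are the isometric embeddings onto regions that preserve both orientations.

A region is *Cauchy* if every inextendible causal curve meets it. Its Cauchy surfaces are then Cauchy surfaces of the ambient spacetime. A morphism is Cauchy if its image is. A Cauchy region Ω is a *past* (*future*) Cauchy region if J⁻(Ω) = Ω (J⁺(Ω) = Ω). Each of these two classes is closed under finite intersections.

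A *Cauchy temporal function* is a smooth function t that has dt > 0 on future causal vectors and maps every inextendible causal curve onto ℝ. We write J(K) = J⁺(K) ∪ J⁻(K). The set D(X) consists of the points x such that every inextendible causal curve through x meets X. Elementary causality theory for a single spacetime is used freely.

## 2. Globally hyperbolic families

A *family* is a submersion π: M → U with a Lorentzian metric, an orientation and a time orientation on its vertical tangent bundle, such that the fibres M_u are spacetimes. This includes the fibre bundles of [BPS]. We allow submersions so that regions of families are again families. Causal curves are vertical, and J^±, I^±, D and regions are defined accordingly.

A *vertical normally hyperbolic operator* P on a vector bundle E → M differentiates only along the fibres and is normally hyperbolic on each. *Green operators* are linear maps G^±: Γ_c(E) → Γ(E) with

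PG^± f = f, G^± Pf = f, supp G^± f ⊂ J^±(supp f).

As in [BPS], smoothness and supports refer to the total space.

The vertical future causal vectors form a closed cone field on M in the sense of Bernard and Suhr. We use three of their results. Lengths refer to a complete Riemannian metric ρ on M.

- *Limit curves* [BS1, §2.3]. Causal curves parametrized by arclength, with convergent base points, have a subsequence converging locally uniformly to a causal curve. The limit is inextendible in each direction in which the lengths tend to infinity.
- *Steep functions* [BS1, Theorem 3]. If there are no closed causal curves and (b) holds, there is a smooth t with

  dt(v) ≥ |v|_ρ for all future causal v. (2.1)

- *Prescribed level set* [BS2, Theorem 1]. In that case t can be chosen to vanish on any closed smooth hypersurface that is transverse to the cones and meets each inextendible causal curve exactly once.

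If (2.1) holds, then

g̃ = 4dt² − ρ (2.2)

is a Lorentzian metric on the total space. Every vertical causal vector is g̃-timelike, and t is a Cauchy temporal function for g̃.

### Proof of Theorem A

**(a) ⇒ (b).** Suppose there are causal curves from p_n ∈ K to q_n ∈ K′ whose lengths tend to infinity. We may assume p_n → p and q_n → q. By (a), a limit curve is a future-inextendible causal curve inside J⁺(p) ∩ J⁻(q). This is impossible in a globally hyperbolic fibre. So J⁺(K) ∩ J⁻(K′) lies within bounded distance of K. It is closed by (a), hence compact.

**(b) ⇒ (c).** A function satisfying (2.1) is Cauchy temporal on every fibre.

**(c) ⇒ (a).** Let causal curves join p_n → p to q_n → q. If their lengths were unbounded, a limit curve would be future-inextendible with t ≤ t(q). So the lengths are bounded, and a limit curve joins p to q.

**The Cauchy problem and (d).** Let Σ ⊂ M be a closed hypersurface meeting each fibre transversally in a spacelike Cauchy surface. Choose t satisfying (2.1) with Σ = t⁻¹(0). Let H be the vertical part of ker dt and n its future unit normal. Choose a connection and a Euclidean metric on E. We claim that

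φ ↦ (Pφ, φ|_Σ, ∇_nφ|_Σ)

is a bijection on smooth sections.

Given smooth data, with source f, there is a unique solution φ on each fibre, by [BGP, §3.2] and finite propagation speed. Only joint smoothness is in question. On each fibre the triple ψ = (φ, v, w) = (φ, ∇_nφ, ∇φ|_H) satisfies

∇_nφ = v, ∇_n v − tr_H ∇w = f + Bψ, ∇_n w − ∇v|_H = B′ψ.

Here B and B′ are bundle maps that are smooth on M, and H carries its positive definite metric. The symbol of this system at ξ ∈ T\*M is

(φ, v, w) ↦ (ξ(n)φ, ξ(n)v − w(ξ_H^♯), ξ(n)w − ξ_H ⊗ v).

It is symmetric, and it is positive definite when ξ(n) > |ξ_H|. This inequality holds for every future g̃-timelike covector, because such a covector is positive on the vertical future cone.

The system is therefore symmetric hyperbolic on the globally hyperbolic manifold (M, g̃), as well as on every fibre. Such systems have a unique smooth solution for arbitrary smooth source and Cauchy data [B, Corollary 5.5 and Theorem 5.6]. By uniqueness on the fibres, the smooth solution on M equals ψ. This proves the claim.

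If supp f ⊂ {t ≥ T}, solve with zero data on {t = T − 1}. On each fibre this gives the retarded solution, so it vanishes outside J⁺(supp f). That set is closed, since by (2.1) causal curves from {t ≥ T} to a compact set have bounded length. This defines G⁺, including on past compactly supported sections, and G⁻ is defined symmetrically. Being fibrewise, both are C^∞(U)-linear and commute with base change.

**(d) ⇒ (e).** Take the vertical d'Alembertian.

**(e) ⇒ (a), for connected fibres.** Suppose that q_n ∈ J⁺(p_n) and (p_n, q_n) → (p, q), with q ∉ J⁺(p). Let these pairs lie over u_n → 0. We first arrange that p_n and q_n are joined by a null geodesic.

The open set Z = {(x, y) ∈ M_0² : y ∉ J⁺(x)} is connected. Indeed, in a splitting M_0 = ℝ × Σ_0, moving y to the past joins each of its points to the connected subset {t(y) < t(x)}. Choose distinct x, y ∈ Σ_0 and a path in Z from (p, q) through (x, y) to (y, x).

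Trivialize π near a large compact subset of M_0. For large n, copy this path to the fibre over u_n and prefix a short path from (p_n, q_n). The resulting path starts in the causal relation of that fibre. It cannot stay there, because the relation is antisymmetric. So it contains a boundary point of the relation. A subsequence of these boundary points converges to a point of Z. Replacing (p_n, q_n) by them, we may assume that p_n ≠ q_n are joined by a future null geodesic.

Choose compact neighbourhoods K of p and L of q in M, with no causal curve from K to L inside M_0. Discard finitely many n so that p_n ∈ int K and q_n ∈ int L. Let Γ_K be the Fréchet space of sections supported in K.

By uniqueness, the operator G⁺ in (e) restricts to the retarded Green operator of each fibre, which is continuous. Hence

Y_n = {f ∈ Γ_K : G⁺f = 0 on L ∩ M_{u_n}}

is a closed subspace. It is proper, because the retarded kernel is singular at every pair joined by a future null geodesic ([Sa, Theorem A.5]; [F, Theorem 1.1(c)]).

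On the other hand, for f ∈ Γ_K the compact set L ∩ supp G⁺f misses M_0. So f ∈ Y_n for large n. Thus Γ_K = ⋃ Y_n, contradicting Baire's theorem. ∎

**Remark.** For a globally hyperbolic open set Ω ⊂ 𝕄, consider the family (Ω × {0}) ∪ (𝕄 × (ℝ∖{0})). If Ω is a thin neighbourhood of the spacelike helicoid t = θ/2, 1 < r < 2, in dimension three, then (a) fails. So fibrewise global hyperbolicity is not enough. If Ω consists of two small timelike separated double cones in dimension four, then (a) fails but (e) holds by Huygens' principle. So connectedness is needed.

We call a family *globally hyperbolic* if it satisfies (a)–(c). From now on all families are of this kind. A morphism of families is a smooth map over U that is a **Loc**-morphism on each fibre. Condition (a) is local on U and passes to regions, and (c) passes to pullbacks. So these families form a stack **Loc**^∞ over the category of manifolds.

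## 3. Proof of Theorem B

The target of [BPS] assigns to U the sheaves of \*-algebras over C^∞_U. Pullback is given by the algebraic tensor product. A stack morphism therefore sends the constant family 𝕄 × ℝ^m to the sheaf whose sections are locally finite sums Σ f_i ⊗ a_i, with f_i smooth and a_i ∈ A(𝕄).

Apply the stack morphism to the automorphism (y, x) ↦ (y + x, x), and pull back to points. We find that the translation automorphisms α_x of A(𝕄) satisfy, for each a and for x near 0,

α_x(a) = Σ_{i=1}^r f_i(x) a_i. (3.1)

So the spaces span{α_x(a) : |x| < ε} are finite-dimensional for small ε. They stabilize to a space V as ε → 0. This space contains a and is invariant under small translations, hence under all translations. The representation on V is smooth near 0 by (3.1). Therefore α_x|_V = exp(Σ x^μ X_μ) for some matrices X_μ.

It follows that x ↦ [α_x(a), b] is real analytic, with values in a finite-dimensional space. If a and b are localized in bounded regions, Einstein causality makes this function vanish on a nonempty open set of spacelike x. So it vanishes at x = 0. ∎

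## 4. Smooth AQFTs and relative Cauchy evolution

A *diffeological space* is a set with a class of maps from open subsets of Euclidean spaces, called *plots* [IZ]. The class contains the constant maps, is stable under smooth reparametrization, and is local. A map is smooth if it sends plots to plots.

An *algebra bundle* over U is a diffeological space with a smooth map to U and a unital \*-algebra structure on each fibre. Sum, product, involution and the map (z, u) ↦ z·1_u must be smooth. Local triviality is not required. Algebra bundles pull back and glue, so they form a stack. Over a point they are *diffeological \*-algebras*.

By pulling back to points, a stack morphism from **Loc**^∞ to this stack can be described, up to canonical isomorphism, as follows. It consists of a functor A from **Loc** to \*-algebras and, for each family M, a diffeology making

𝒜(M) = ⊔_u A(M_u)

an algebra bundle. Morphisms of families must induce smooth maps, and 𝒜(q\*M) = q\*𝒜(M) for every smooth q. By the last condition, the diffeologies are determined by the smooth local sections.

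Let 𝒦(M) be the set of relatively compact regions of M. If L is open and relatively compact, then ⟨L⟩ = I⁺(L) ∩ I⁻(L) is a region containing L, and it is relatively compact by (b). So 𝒦(M) is directed, and every compact set lies in one of its members.

**Definition 4.1.** A *smooth AQFT* is a stack morphism as above satisfying:

- **(TS)** Morphisms that are Cauchy on every fibre induce isomorphisms of algebra bundles.
- **(L)** Every smooth section of 𝒜(M) is locally the image of a smooth section of 𝒜(O), for some O ∈ 𝒦(M).

A *theory* is a functor A from **Loc** to diffeological \*-algebras satisfying the same axioms for single spacetimes. That is, Cauchy morphisms induce isomorphisms, and every plot of A(N) lifts locally to a plot of A(O) for some O ∈ 𝒦(N).

A theory is *locally generated* if, whenever N is the union of two regions N_1 and N_2, every plot of A(N) is locally a polynomial in plots coming from A(N_1) and A(N_2).

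A smooth AQFT restricts to a theory over the point, as one sees by applying (L) to constant families. We do not assume that the maps A(f) are injective. Einstein causality is a condition on A alone and plays no role in Theorem C.

### Transport

Suppose two globally hyperbolic metrics on a manifold agree on a common Cauchy region. Then (TS) identifies their algebras, and we call this *transport* through the region. Transport through a past Cauchy region does not depend on the region, and we denote it by τ⁻. Likewise τ⁺ denotes transport through a future Cauchy region.

If γ equals g_0 on a past Cauchy region and g_1 on a future Cauchy region, put

σ(g_0, γ, g_1) = τ⁺τ⁻ : A(g_0) → A(γ) → A(g_1).

This is the deformation argument of Fulling, Narcowich and Wald [FNW].

These maps obey a gluing rule. Let N = X_− ∪ X_+, where X_− is a past and X_+ a future Cauchy region for g_1, γ, γ′ and γ″. Suppose γ = g_1 on X_+ and γ′ = g_1 on X_−, and that γ″ equals γ on X_− and γ′ on X_+. Then

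σ(g_1, γ′, g_2) σ(g_0, γ, g_1) = σ(g_0, γ″, g_2). (4.1)

Indeed, X_− ∩ X_+ is a Cauchy region on which the four metrics agree. Both composites γ → g_1 → γ′ and γ → γ″ → γ′ are the transport through it.

### Relative Cauchy evolution

A *perturbation* of N = (N, g) is a symmetric tensor h, supported in a compact set K, such that N[h] = (N, g + h) is a spacetime with the same orientations outside K. The sets N∖J^±(K) are past and future Cauchy regions for both metrics. The *relative Cauchy evolution* is

rce_N[h] = σ(g, g + h, g).

Conventions in the literature differ by inversion. We recall three known properties; compare [BFV, FV, S1].

**(R1)** *The inclusion of a region O ⊃ K intertwines rce_O[h] and rce_N[h]. Also, rce_N[h] fixes the observables of regions disjoint from J(K).*

Indeed, O is also a region of N[h], and O∖J^±(K) ⊂ N∖J^±(K). A region disjoint from J(K) lies in both sets N∖J^±(K).

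**(R2)** *rce_N[k + h] = τ⁺ rce_{N[k]}[h] τ⁻, where τ^± are the transports between N and N[k].*

This holds because transports of the same sign compose.

**(R3)** *Let h_i be supported in K_i, with all partial sums perturbations. If J⁺(K_1) ∩ K_3 = ∅ in N[h_2], then*

rce[h_1 + h_2 + h_3] = rce[h_1 + h_2] rce[h_2]⁻¹ rce[h_2 + h_3].

To see this, note that J⁺(K_1) and J⁻(K_3) are disjoint, and do not change when h_1 or h_3 is added to g + h_2. Applying (4.1) to their complements gives rce[h_1 + h_3] = rce[h_1] rce[h_3] on N[h_2]. Now use (R2).

A *variation* of N is a smooth finite-dimensional family (h_u) of symmetric tensors, supported in a fixed compact set, with h_0 = 0. If t satisfies (2.1) for g, then 2t satisfies it for g + h_u when u is near 0. So near 0 a variation defines a globally hyperbolic family.

Consider the following property of a spacetime N.

**(S)** *For every variation (h_u) of N and every plot (a_u) of A(N), the maps u ↦ rce_N[h_u]^{±1} a_u are plots near 0.*

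**Definition 4.2.** The relative Cauchy evolution is *smooth on N* if (u, a) ↦ rce_N[h_u]^{±1}a is smooth for every smooth family of perturbations supported in a fixed compact set.

By (R2), this says that every N[k] has property (S). So condition (ii) of Theorem C says that all spacetimes have property (S).

**Proof of (i) ⇒ (ii) in Theorem C.** The constant families with fibres N∖J^±(K) are fibrewise Cauchy regions of both (N, g + h_u) and the constant family N. Apply (TS). ∎

## 5. Germs of families

For the converse we must construct a diffeology on every 𝒜(M). We pass to germs along one fibre, because such germs can be cut and pasted without losing global hyperbolicity.

Fix a theory A, a manifold U and a point 0 ∈ U. For a family M over U, put

Â(M) = colim_{O ∈ 𝒦(M)} {germs at 0 of arbitrary maps u ↦ a_u ∈ A(O_u)}.

This is a \*-algebra, functorial in M. No smoothness is involved yet.

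**Lemma 5.1.** *Let Ω ⊂ M be a region such that Ω_0 is Cauchy in M_0. Let O_1 ∈ 𝒦(Ω) and O_2 ∈ 𝒦(M). There are O′ ∈ 𝒦(Ω) and O″ ∈ 𝒦(M) such that O_1 ⊂ O′, the set O′ is a fibrewise Cauchy region of O″, and O_2 ⊂ O″ over a neighbourhood of 0. Consequently Â(Ω) → Â(M) is bijective.*

*Proof.* Let Σ ⊂ Ω_0 be a Cauchy surface of M_0, and put K = Ō_2 ∩ M_0. Choose O′ ∈ 𝒦(Ω) containing O_1 and the compact set J(K) ∩ Σ.

On each fibre, D(O′) is the Cauchy development of a spacelike Cauchy surface of O′_u. So it is causally convex. It is open in M, because a limit of inextendible causal curves missing the open set O′ also misses O′. It contains K, so it contains the compact set Ō_2 over a neighbourhood of 0.

Put O″ = D(O′) ∩ O_3, where O_3 ∈ 𝒦(M) contains O′ ∪ O_2. Then O′ is fibrewise Cauchy in O″. The maps A(O′_u) → A(O″_u) are bijective, and such pairs are cofinal in both colimits. ∎

**Lemma 5.2.** *Let Ω be a region of M_0, and let W ⊃ Ω be open in M. Then M has a region W′ ⊂ W with W′_0 = Ω.*

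*Proof.* Removing the closed set M_0∖Ω from W, assume W_0 = Ω. Exhaust W by increasing open sets L_n with compact closures in W.

The compact set C_n = J⁺(L̄_n) ∩ J⁻(L̄_n) meets M_0 inside Ω. So V_n = U∖π(C_n∖W) is an open neighbourhood of 0. Put

W′ = ⋃_n (⟨L_n⟩ ∩ π⁻¹V_n).

This set is open, lies in W and contains Ω. Each of its fibres is a union of nested regions, hence a region. ∎

A *deformation* of a spacetime (N, g) is a germ γ along N × {0} ⊂ N × U of a vertical metric with γ_0 = g. A morphism of deformations is a germ along N × {0} of a fibrewise isometric map over U that is a **Loc**-morphism over 0. We write (N, g) also for the constant deformation.

We use the standard fact that a local diffeomorphism which embeds a submanifold is an open embedding near that submanifold.

**Lemma 5.3.** *Every deformation is the germ of a globally hyperbolic family. Every family M is isomorphic along M_0 to a deformation. If families M and M′ represent two deformations, then every morphism between the deformations is a morphism of families on some region of M containing M_0.*

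*Proof.* Given (N, γ), form the metric g̃ of (2.2) on N. On a neighbourhood W of N × {0}, the cones of γ lie inside those of g̃. By Lemma 5.2 we may take W to be a region of the constant family (N, g̃). A fibrewise Cauchy temporal function for (W, g̃) is also one for (W, γ). So (W, γ) is globally hyperbolic.

Given M, choose a smooth retraction r onto M_0 defined near M_0. Then (r, π) is an open embedding into M_0 × U near M_0.

Finally, let f be a morphism of deformations. By the standard fact and Lemma 5.2, f is an open embedding preserving the orientations on a region W ⊃ M_0. By Lemma 5.2 again, f(W) contains a region W′ of M′ with central fibre f(M_0). Then f⁻¹(W′) is a region of W, hence of M, and f is a morphism of families on it. ∎

By Lemmas 5.1 and 5.3, Â is a well-defined functor on deformations. It inverts the morphisms that are Cauchy over 0. So τ^±, σ and (4.1) make sense for deformations of N, with all regions taken in (N, g). Moreover,

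Â(N, γ) = colim_{O ∈ 𝒦(N)} Â(O, γ). (5.1)

Indeed, let M represent (N, γ). A compact subset of M meets M_0 inside some O ∈ 𝒦(N). Over a small neighbourhood of 0, it then lies in any given region of M with central fibre O.

## 6. Proof of the classification

Assume that every spacetime has property (S). Let Â^∞(N, g) ⊂ Â(N, g) be the subalgebra represented by germs of smooth maps U → A(O), with O ∈ 𝒦(N).

A *step* on N is a smooth function χ: N → [0, 1] that equals 0 on a past Cauchy region and 1 on a future Cauchy region. Steps can be placed inside any Cauchy region Ω. Take a Cauchy temporal function t of Ω and a function of t equal to 0 for t ≤ −1 and to 1 for t ≥ 1. Extend it by 0 to the past and by 1 to the future.

For a deformation γ and a smooth function f on N, put γ^f = g + f(γ − g). Each step gives an isomorphism

r_χ = σ(g, γ^χ, γ) : Â(N, g) → Â(N, γ).

**Proposition 6.1.** *The subalgebra Â^∞(N, γ) := r_χ Â^∞(N, g) does not depend on χ. Morphisms of deformations preserve these subalgebras, and do so bijectively if they are Cauchy over 0.*

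*Proof.* We use the following consequence of (5.1). Suppose c = σ(γ_0, γ′, γ_1)b, with the transports taken through past and future Cauchy regions Ω_− and Ω_+. Then:

(∗) For O ∈ 𝒦(N) large enough, put O_± = O ∩ Ω_±. The elements b and c come from elements b_− ∈ Â(O_−, γ_0) and c_+ ∈ Â(O_+, γ_1) that have the same image in Â(O, γ′).

**Step 1: deformations that are constant in the past and future.** Let f vanish on past and future Cauchy regions Ω_±. We show that σ(g, γ^f, g) and its inverse preserve Â^∞(N, g).

Let c = σ(g, γ^f, g)b, and choose O, b_− and c_+ as in (∗). Take a compactly supported cutoff κ equal to 1 on O. Then h_u = κf(γ_u − g) is a variation. Its support K misses Ω_±, so Ω_− misses J⁺(K) and Ω_+ misses J⁻(K). Also g + h = γ^f along O.

Hence, for every O′ ∈ 𝒦(N) containing supp κ and for u near 0,

c_+(u) = rce_{O′}[h_u] b_−(u) in A(O′).

If b is smooth, then b_− is a plot of A(O′) when O′ is large. By (S), c is smooth. The converse follows in the same way.

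**Step 2: independence of χ.** Let χ_1 and χ_2 be steps, both equal to 1 on a future Cauchy region X_+. Let 1 − ψ be a step placed inside X_+. Then ψ = 1 on a past Cauchy region X_− with X_− ∪ X_+ = N. By (4.1),

σ(γ, γ^ψ, g) r_{χ_i} = σ(g, γ^{χ_iψ}, g), i = 1, 2.

By Step 1, r_{χ_2}⁻¹ r_{χ_1} maps Â^∞(N, g) onto itself.

**Step 3: inclusions.** Let ι: N ⊂ N′ be a region and γ a deformation of N′. Given a step χ on N and b ∈ Â(N, g), we construct a step χ′ on N′ with

ι r_χ b = r_{χ′} ι b. (6.1)

Let χ equal 0 on Ω_− and 1 on Ω_+. Choose O, b_− and c_+ as in (∗) for c = r_χ b. Let t be a Cauchy temporal function of N′, and choose T with |t| < T on Ō. Consider the closed subsets

F_± = J^±(Ō_±) ∪ {±t ≥ T}

of N′. Since N is causally convex, J^±(Ō_±) ∩ N lies in the closure of Ω_±, where χ is 1 or 0 respectively. A point in both J⁺(Ō_+) and J⁻(Ō_−) would lie in N. It follows that F_+ and F_− are disjoint.

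So there is a well-defined function on Ō ∪ F_+ ∪ F_− that equals χ on Ō, 1 on F_+ and 0 on F_−. Near each point it is the restriction of χ or of a constant. A partition of unity extends it to a smooth χ′: N′ → [0, 1].

The sets I^±(O_±) ∪ {±t > T} are future and past Cauchy regions of N′ containing O_±. On them χ′ is 1 and 0 respectively, so χ′ is a step. Computing r_{χ′} through these regions, with b_− and c_+, gives (6.1). By Step 2, ι preserves Â^∞.

If N is Cauchy in N′, use a step on N′ placed inside N. Then (6.1) holds for all b with this single step. Also ι Â^∞(N, g) = Â^∞(N′, g), by (TS) and Lemma 5.1 with U a point. So ι is bijective on Â^∞.

**Step 4: general morphisms.** Identify N with its image over 0. A morphism is then an isomorphism φ: (N, γ) → (N, γ′) with φ_0 = id, followed by an inclusion.

Using an auxiliary Riemannian metric, write φ_u(x) = exp_x ξ_u(x) with ξ_0 = 0. For a step χ, put θ_u(x) = exp_x(χ(x)ξ_u(x)). This is a germ of a diffeomorphism over U, and φ factors as

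(N, γ) → (N, θ_\*γ) → (N, γ′),

with first map θ and second map φθ⁻¹.

The first map is the identity along a past Cauchy region, and the second along a future Cauchy region. Each therefore commutes with the inclusion of a Cauchy region. By Step 3, each is bijective on Â^∞. ∎

By Lemma 5.3 we now have a subalgebra Â^∞(M) ⊂ Â(M) for every family and every base point. It is functorial in M.

It is also compatible with base change. A smooth pointed map q induces Â(M) → Â(q\*M). This map commutes with morphisms of families, hence with r_χ. It preserves smooth elements for constant deformations, hence for all.

### Existence

Call a local section of 𝒜(M) smooth if its germ at each point is the image of an element of Â^∞(M) at that point. Call p: Q → 𝒜(M) a plot if its projection q: Q → U is smooth and p is a smooth section of 𝒜(q\*M).

Constant maps are plots by (L) for A. Stability under reparametrization follows from base change, and locality is clear. The algebra operations are smooth, because Â^∞ is a \*-subalgebra containing the smooth scalars. The identity 𝒜(q\*M) = q\*𝒜(M) holds by construction.

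By Proposition 6.1, morphisms induce smooth maps and (TS) holds. Over a point we recover the given diffeology of A(N), again by (L) for A. Axiom (L) for families is proved next.

### Localization and uniqueness

Let ℬ be any stack morphism extending A and satisfying (TS). Let B̂(M) ⊂ Â(M) consist of the classes of smooth local sections of ℬ(O), for O ∈ 𝒦(M).

Morphisms preserve B̂. Those that are Cauchy over 0 do so bijectively, by (TS) applied to the pairs O′ ⊂ O″ of Lemma 5.1. For constant families, base change gives B̂ = Â^∞. Since r_χ is composed of morphisms that are Cauchy over 0 and their inverses,

B̂(M) = Â^∞(M) for every M. (6.2)

Applied to the extension just constructed, (6.2) proves (L). If ℬ is any extension satisfying (TS) and (L), then (6.2) shows that it has the same smooth sections as ours. So the extension is unique.

Finally, a morphism of theories commutes with every r_χ and preserves smooth elements for constant deformations. So it is smooth on every 𝒜(M). This proves Theorem C, apart from (iii) ⇒ (ii). ∎

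## 7. Minkowski space suffices

Let A be locally generated, and suppose that every perturbed Minkowski space 𝕄[k] has property (S). Let (h_u) be a variation of N supported in K. We prove (S) in three stages.

**Stage 1: N has Cauchy surface ℝ^{m−1}.** By [BeSa], we may write N = ℝ × ℝ^{m−1} and g = β(dt² − e_t). Here t is Cauchy temporal and the e_t are Riemannian metrics. Choose T with K ⊂ {|t| < T}. Write η = dt² − δ for the Minkowski metric, and put

g′ = β′(dt² − λ(t)e_t − μ(t)δ).

Choose β′ > 0 and λ, μ ≥ 0 so that g′ = g for |t| ≤ T and g′ = η for |t| ≥ T + 1. Arrange also that near each time one of λ, μ is identically 1.

Near each time the cones of g′ lie inside those of g or of η. So t is Cauchy temporal for N′ = (ℝ^m, g′). The slab {|t| < T} is a Cauchy region of both N and N′. By (R1) it suffices to treat N′.

Lift the given plot a_u locally to A(O), where K ⊂ O ∈ 𝒦(N′). By Lemma 5.1 we can enlarge O so that it has a Cauchy region contained in X = {t > T + 1}. Choose T′ with t < T′ on Ō. Take a compactly supported cutoff κ, with values in [0, 1], equal to 1 near the compact set C = J⁺(Ō) ∩ {t ≤ T′}. Put

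N″ = (ℝ^m, κg′ + (1 − κ)η).

The function t is temporal for this metric, which equals η outside a compact set. So N″ is of the form 𝕄[k].

A future causal curve of N″ starting in O stays in C up to time T′, and is therefore causal in N′ up to that time. Hence O is also a region of N″. The set X is a Cauchy region of both N′ and N″. The two maps

A(O) → A(N′) ≅ A(X) and A(O) → A(N″) ≅ A(X)

coincide, because O has a Cauchy region inside X. By (R1), the elements rce_{N′}[h_u]^{±1}a_u and rce_{N″}[h_u]^{±1}a_u have the same image in A(X). The second is a plot, so the first is too.

**Stage 2: small supports.** Let N be arbitrary. Suppose K ⊂ D(B), where B is an open ball in a spacelike Cauchy surface Σ. Put B′ = Σ∖J(K), so that B ∪ B′ = Σ.

The open set Ω = D(B) ∪ D(B′) contains Σ. Each of the two developments contains every causal segment from one of its points to Σ. So Ω is causally convex, and hence a Cauchy region.

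By (TS) and local generation, every plot of A(N) is locally a polynomial in plots from D(B) and D(B′). The automorphisms rce_N[h_u]^{±1} act smoothly on the former, by Stage 1 and (R1). They fix the latter, because D(B′) misses J(K).

**Stage 3: fragmentation.** We adapt the decomposition into small supports used in causal perturbation theory [BDF].

Fix a distance on K. Choose d > 0 such that every subset of K of diameter at most 3d lies in some D(B) as in Stage 2.

There is ε < d with the following property. If compact sets K′, K″ ⊂ K have diameter at most ε and distance at least d, then one of them misses the causal future of the other. Otherwise, passing to a limit would give distinct points each in the causal future of the other.

Use a partition of unity to write h = Σ_{i∈I} h^i, where I is finite and h^i is supported in a compact set K_i ⊂ K of diameter at most ε. For I′ ⊂ I, let h^{I′} be the partial sum. By Theorem A(a), the causal separations of the K_i persist in the finitely many families N[h_u^{I′}] for u near 0.

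We prove the conclusion of (S) for h^{I′} by induction on |I′|. If all distances between the K_i with i ∈ I′ are less than d, then Stage 2 applies. Otherwise choose K_i and K_j at distance at least d, labelled so that J⁺(K_i) misses K_j. By (R3),

rce[h^{I′}] = rce[h^{I′∖{j}}] rce[h^{I′∖{i,j}}]⁻¹ rce[h^{I′∖{i}}].

The induction hypothesis applies to each factor and its inverse. This completes the proof of Theorem C. ∎

## 8. The stress-energy tensor and conformal covariance

Call a diffeological algebra *differentiable* if two conditions hold. First, its smooth linear functionals separate points. Second, every smooth curve can be written near 0 as c(s) = c(0) + s·d(s), with d smooth. Then ċ(0) := d(0) is well defined, and ℓ(ċ(0)) = (ℓ∘c)′(0) for every smooth linear functional ℓ.

For a smooth AQFT with differentiable algebras and a compactly supported symmetric tensor h, define, following [BFV],

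T_N(h)a = (d/ds)|_{s=0} rce_N[sh]a.

This is a \*-derivation. It is linear in h, because ℓ(rce_N[sh + s′h′]a) is smooth in (s, s′).

For any one-parameter variation h_s, the derivative of rce_N[h_s] at 0 is T_N(ḣ_0). To see this, write h_s = s k_s. The function ℓ(rce_N[s k_r]a) is smooth in (s, r) and constant on s = 0, so the chain rule gives the claim.

If φ_s is the flow of a compactly supported vector field Y, then rce_N[φ_s\*g − g] = id. Indeed, φ_s is an isomorphism that is the identity on a past and a future Cauchy region. Hence T_N(ℒ_Y g) = 0. This is the conservation law, by the argument of [BFV].

We call T *traceless* on N if T_N(ωg) = 0 for all ω ∈ C_c^∞(N). *Conformal embeddings* are required to preserve the orientations and to have a region as image; compare [P].

### Proof of Theorem D(i)

Suppose that A extends to conformal embeddings. Let W_ω: A(N, g) → A(N, e^ω g) be induced by the identity map. If ω vanishes on a Cauchy region, functoriality forces W_ω to be the transport through that region.

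For compactly supported ω this gives rce_N[(e^{sω} − 1)g] = id. Differentiating shows that T is traceless. It also gives uniqueness. Every ω is a sum χω + (1 − χ)ω of two functions vanishing on Cauchy regions, and every conformal embedding is a rescaling followed by an isometric embedding.

Conversely, suppose that T is traceless on every spacetime. Let ω have compact support, and put N_s = (N, e^{sω}g). By (R2),

(d/ds) rce_N[(e^{sω} − 1)g]a = τ⁺ T_{N_s}(ωe^{sω}g) τ⁻a = 0.

Applying smooth functionals, we conclude that compactly supported rescalings have trivial relative Cauchy evolution.

Now fix a conformal class on N. It is convex, and all its metrics have the same regions. Statement (∗) holds for these metrics with A in place of Â. To see this, lift b to a relatively compact region of Ω_− by (TS) and (L). Then use Lemma 5.1 to enlarge that region to one having a Cauchy region inside Ω_+. So the arguments of §6 apply to A and the metrics of the class.

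Let γ be in the class and equal to g on a past and a future Cauchy region. The cutoff argument of Step 1 shows that, on each element, σ(g, γ, g) agrees with some rce_N[κ(γ − g)]. This is a compactly supported rescaling, so

σ(g, γ, g) = id. (8.1)

For g and g′ in the class and a step χ, put

W(g, g′) = σ(g, g + χ(g′ − g), g′).

Compose such maps around a closed chain of metrics, placing each step in a future Cauchy region where all the preceding steps equal 1. By (4.1) and (8.1), the composite is the identity.

Apply this to g → g′ → g, using one second step for two given first steps. It follows that W(g, g′) does not depend on χ and has inverse W(g′, g). The chain g → g′ → g″ → g then gives

W(g′, g″) W(g, g′) = W(g, g″).

The argument of Step 3 shows that W commutes with inclusions of regions, and it clearly commutes with isometric isomorphisms.

For a conformal embedding f: (N, g) → (N′, g′), define A(f) to be W(g, f\*g′) followed by the map induced by the isometric embedding (N, f\*g′) → (N′, g′). The identities just proved make this a functor extending A. ∎

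### Proof of Theorem D(ii)

Suppose T = 0, and let (h_u) be a variation. Differentiating along s ↦ sh_u as above gives rce_N[h_u] = id for u near 0.

Give each algebra the diffeology whose plots are locally finite sums Σ f_i(u)a_i with f_i smooth. This is again a theory, and it has property (S) on every spacetime. By Theorem C it extends to a smooth AQFT. So x ↦ α_x(a) is a plot for this diffeology, which is (3.1). The proof of Theorem B applies, and by (L) every observable is localized in a bounded region. ∎

## 9. Free fields and C\*-algebras

Let P = □ + μ² + ξR. The Klein–Gordon algebra A(N) is generated by hermitian elements Φ(f), linear in f ∈ C_c^∞(N, ℝ), with the relations

Φ(Pf) = 0, [Φ(f), Φ(f′)] = i∫ f (G⁺ − G⁻)f′.

It is standard that this functor is Einstein causal and sends Cauchy morphisms to bijections.

**Proposition 9.1.** *In every dimension m ≥ 2, the Klein–Gordon field is a locally generated smooth AQFT with differentiable algebras.*

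*Proof.* Call a section of 𝒜(M) smooth if it is locally a polynomial, with smooth coefficients, in sections u ↦ Φ(f|_{M_u}) with f ∈ C_c^∞(M). This notion is stable under pullback and under morphisms, so it defines a stack morphism. Axiom (L) is clear, and local generation follows from partitions of unity.

For (TS), let Ω ⊂ M be a fibrewise Cauchy region. Using Theorem A(c) for Ω, place a step χ inside Ω as in §6, simultaneously on all fibres. For f ∈ C_c^∞(M), put

w = χG⁻f + (1 − χ)G⁺f.

This is smooth by Theorem A(d).

Every past-inextendible causal curve enters the open past set on which χ = 0. By the limit curve lemma, past-directed causal curves from supp f that stay outside this set have bounded length. So χG⁻f has compact support, and likewise (1 − χ)G⁺f.

The function f − Pw vanishes wherever χ is locally 0 or 1, so it has compact support in Ω. Since Φ(f) = Φ(f − Pw), the inverse of 𝒜(Ω) → 𝒜(M) is smooth.

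Symmetric ordering identifies A(N) linearly with a space of polynomial functions on the solutions of Pφ = 0. Evaluation at a solution φ sends Φ(f_1)⋯Φ(f_n) to a polynomial in the numbers ∫f_iφ and ∫f_i(G⁺ − G⁻)f_j. So these functionals are smooth and separate points. The decomposition c(s) = c(0) + s·d(s) follows from Taylor's formula for the coefficients and test functions. ∎

Theorem C also applies to the C\*-algebraic theories of [BFV]. It gives the continuous fields suggested in [BPS, §3.2].

**Corollary 9.2.** *Let A be a functor from **Loc** to unital C\*-algebras and injective morphisms, satisfying the time-slice axiom. Assume that A(N) is generated by the algebras of any cover of N by regions. Suppose that u ↦ rce_𝕄[h_u]a is norm continuous, for each a and each smooth family of perturbations supported in a fixed compact set.*

*Then for every globally hyperbolic family M → U, the algebras A(M_u) form a canonical continuous field of C\*-algebras, compatible with morphisms and pullbacks.*

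*Proof.* Pointwise norm continuity of automorphisms passes to products and inverses, and can be checked on a generating set. So §7 gives continuity at 0 for every variation of every spacetime. By (R2), this gives continuity at every parameter value.

Let A_0(N) be the union of the A(O) for O ∈ 𝒦(N). It is dense in A(N). Take as plots the maps that are locally norm continuous with values in one A(O). By Lemma 5.1 this is a theory, and by (R1) it satisfies (S). Theorem C extends it to families.

The germ of a smooth section is obtained from a plot by fibrewise isometric maps, so its norm is continuous. Since r_χ is the identity over 0, equation (6.2) shows that a smooth section passes through every element of A_0(M_0). Thus the smooth sections form a \*-algebra with continuous norms and dense values. They generate a unique continuous field [D, §§10.2–10.3], and they are preserved by morphisms and pullbacks. ∎
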